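\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\UT}{{\rm UT}_\lambda(\delta)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of the upper tail of the spectral radius]{A short proof of the upper tail asymptotics for the spectral radius of sparse Erd\H{o}s--R\'enyi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
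Let $\lambda$ be the largest adjacency eigenvalue of the Erd\H{o}s--R\'enyi graph $\G(n,p)$, and let $d=np$. Basak proved that
\[
-\log\P\big(\lambda\ge(1+\delta)d\big)=(1+o(1))\,(1+\delta)^2d^2\min\big\{\log d,\tfrac12\log(1/p)\big\}
\]
when $\sqrt{\log n/\log\log n}\ll d\le n^{1/2-o(1)}$. We give a short proof that treats this whole range at once. Talagrand's inequality shows that an atypically large eigenvalue is carried by the edges on which the Perron vector has a large product. A first moment bound and Hong's inequality then give the rate. The argument extends to all $d\ll\sqrt n$. It also shows that the conditioned graph contains a vertex of very large degree when $\log d/\log n$ has a limit below $1/3$, and an almost complete subgraph when the limit is in $(1/3,1/2)$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\G_n$ be distributed as $\G(n,p)$, the graph on $[n]$ whose edges are present independently with probability $p=p(n)$, and put $d:=np$. Krivelevich and Sudakov \cite{KS} showed that the spectral radius $\lambda(\G_n)$ is typically $(1+o(1))d$ once $d\gg\sqrt{\log n/\log\log n}$. This note concerns the probability of the event
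\[
\UT:=\{\lambda(\G_n)\ge(1+\delta)d\},\qquad \delta>0\text{ fixed}.
\]

For constant $p$ the problem was studied by Lubetzky and Zhao \cite{LZ}, within the theory of Chatterjee and Varadhan \cite{CV}. For $\sqrt n\ll d\ll n$, Cook and Dembo \cite{CD} reduced it to a variational problem, which Bhattacharya and Ganguly \cite{BG} solved. Below the Krivelevich--Sudakov threshold the spectral radius is governed by the largest degree, and its tails were found by Bhattacharya, Bhattacharya and Ganguly \cite{BBG}.

The range in between was settled by Basak \cite{B}, whose proof is the only one we know of. It consists of two separate arguments. For $d=n^{o(1)}$ the graph is cut into many pieces according to vertex degrees, and these are bounded one at a time, some by an iterated pruning. For polynomially large $d$ the result is deduced from the upper tail of the homomorphism counts of long even cycles. That tail is obtained in turn by developing the method of seeds and cores from \cite{HMS,BB}. Our purpose is to replace both arguments by a single short one.

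\subsection{Main results}
We assume throughout that
\begin{equation}\label{eq:range}
\sqrt{\frac{\log n}{\log\log n}}\ll d\le\frac{\sqrt n}{(\log n)^4},
\qquad\text{and we set}\qquad
L:=\min\Big\{\log d,\ \frac12\log(1/p)\Big\}.
\end{equation}

\begin{thm}[Basak \cite{B}]\label{thm:main}
Assume \eqref{eq:range} and fix $\delta>0$. Then
\begin{equation}\label{eq:main}
-\log\P(\UT)=(1+o(1))\,(1+\delta)^2d^2L.
\end{equation}
In particular, if $d\gg\sqrt{\log n/\log\log n}$ and $\log d/\log n\to\alpha\in[0,1/2)$, then the following hold.
\begin{enumerate}
\item[(a)] For $\alpha\in[0,1/3)$, $\ \displaystyle\lim_{n\to\infty}-\frac{\log\P(\UT)}{d^2\log d}=(1+\delta)^2$.
\item[(b)] For $\alpha\in[1/3,1/2)$, $\ \displaystyle\lim_{n\to\infty}-\frac{\log\P(\UT)}{d^2\log(1/p)}=\frac{(1+\delta)^2}{2}$.
\end{enumerate}
\end{thm}

Parts (a) and (b) make up \cite[Theorem 1.1]{B}. They follow from \eqref{eq:main} because $L\sim\log d$ in the first case and $L\sim\frac12\log(1/p)$ in the second. The range \eqref{eq:range} also contains the slightly wider one, $d\le\sqrt n(\log n)^{-\omega(1)}$, reached in the proofs of \cite{B}. Remark \ref{rmk:sqrt} extends \eqref{eq:main} to all $d\ll\sqrt n$.

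The proof also describes the conditioned graph.

\begin{cor}\label{cor:structure}
Assume \eqref{eq:range} and $\log d/\log n\to\alpha$. Fix $\delta>0$ and $\chi\in(0,1)$. Conditionally on $\UT$, the following hold with probability tending to one.
\begin{enumerate}
\item[(a)] If $\alpha\in[0,1/3)$, some vertex of $\G_n$ has degree at least $(1-\chi)(1+\delta)^2d^2$.
\item[(b)] If $\alpha\in(1/3,1/2)$, some set $U$ of at least $(1-\chi)(1+\delta)d$ vertices spans at least $(1-\chi)\binom{|U|}{2}$ edges of $\G_n$.
\end{enumerate}
\end{cor}

The case $\alpha=0$ is due to Basak. The other cases, and the extension up to $\sqrt n$, are predicted in \cite[Section 1.3]{B}. That paper also has results on homomorphism counts and on the mean-field approximation, which we neither use nor reprove.

\subsection{Outline of the proof and related ideas}
The two optimal ways to raise the spectral radius are a star with about $d^2$ edges and a clique on about $d$ vertices. In both, the unit Perron vector $x$ satisfies $x_ix_j\asymp1/d$ on every edge. We therefore split the edges of $\G_n$ only once, according to whether $x_ix_j$ lies above or below a threshold slightly smaller than $1/d$.

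The edges below the threshold have small weights. Talagrand's inequality then shows that they contribute no more to $\langle x,Ax\rangle$ than the edges of a typical graph would, outside an event that is negligible at speed $d^2L$. The edges above the threshold form a graph with very little entropy beyond the choice of its vertices. If such a graph consists of a spanning tree with $r$ edges and $s$ further edges, its cost is $r\log d+s\log(1/p)$. By Hong's inequality its squared spectral radius is at most $r+2s$. Comparing these two linear forms gives the minimum in $L$.

Several of these ideas have earlier sources. Splitting a quadratic form into light and heavy pairs goes back to Kahn and Szemer\'edi \cite{FKS}, with a different threshold. Pruning edges by their Perron product is also used in extremal graph theory, for instance in \cite{LLLZ}. Alon, Krivelevich and Vu \cite{AKV} applied Talagrand's inequality with weights built from an eigenvector. Augeri and Basak \cite{AB} separated the localized part of an eigenvector and used improved concentration for the flat part, to study deviations on the scale $\sqrt d$. Our heavy graphs play the role of the cores of \cite{HMS}, and their cost includes the entropy of the vertex set, as in \cite{B,BB,CHMS}. A variant of Hong's inequality \cite{Ho} already appears in \cite{B}, where it serves to discard negligible subgraphs.

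Apart from standard linear algebra, we quote just two results: Talagrand's inequality, and Seginer's bound on the \emph{expected} norm of a matrix with i.i.d.\ entries.

\subsection{Notation}
A graph $H\subset K_n$ is identified with its edge set. We write $V(H)$ for its set of non-isolated vertices, $v(H):=|V(H)|$, and $e(H)$ for its number of edges. Connected graphs are understood to have at least one edge. The adjacency matrix of $H$ is $A_H$ and its largest eigenvalue is $\lambda(H)$, with $\lambda(\emptyset)=0$. We put $A:=A_{\G_n}$. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the operator norm of a matrix. Both $a\ll b$ and $a=o(b)$ mean $a/b\to0$. All $o(\cdot)$ terms are deterministic and uniform over the graphs under discussion, and $n$ is always large. Since $p\le1/d$ and $\log d\ge\frac13\log\log n$, the assumption \eqref{eq:range} gives
\begin{equation}\label{eq:facts}
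d\to\infty,\qquad \tfrac12\log d\le L\le\log d,\qquad \log n=o(d^2L).
\end{equation}

\subsection*{Organization of the paper}
Section \ref{sec:main} contains the complete proof of Theorem \ref{thm:main}. Corollary \ref{cor:structure} is derived in Section \ref{sec:cor}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The lower bound comes from the same two constructions as in \cite{B}.

\begin{proof}[Proof of Theorem \ref{thm:main} (lower bound)]
A star with $k:=\lceil(1+\delta)^2d^2\rceil$ edges has spectral radius $\sqrt k\ge(1+\delta)d$. Hence $\P(\UT)$ is at least the probability that vertex $1$ has degree $k$, which is
\[
\binom{n-1}{k}p^k(1-p)^{n-1-k}\ge\Big(\frac{(n-1)p}{k}\Big)^ke^{-2d}=\exp\big(-(1+o(1))(1+\delta)^2d^2\log d\big).
\]
A clique on $m:=\lceil(1+\delta)d\rceil+1$ vertices has spectral radius $m-1$, so also
\[
\P(\UT)\ge p^{\binom m2}=\exp\big(-(1+o(1))(1+\delta)^2d^2\cdot\tfrac12\log(1/p)\big).
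\]
The larger of the two bounds is the required one.
\end{proof}

The upper bound rests on one definition and three lemmas.

\begin{dfn}[Heavy graphs and their cost]\label{dfn:heavy}
Let
\[
\tau:=\frac1{d(\log d)^3}.
\]
A graph $H\subset K_n$ is \emph{heavy} if there is $x\in[0,1]^n$ with $\|x\|\le1$ such that $x_ix_j\ge\tau$ for every edge $ij$ of $H$. For a connected graph $H$ we put
\[
r=r(H):=v(H)-1,\qquad s=s(H):=e(H)-r(H),\qquad I(H):=r\log d+s\log(1/p),
\]
and call $I(H)$ the \emph{cost} of $H$.
\end{dfn}

\begin{lem}[Hong \cite{Ho}]\label{lem:hong}
Every connected graph $H$ satisfies $\lambda(H)^2\le r+2s\le I(H)/L$.
\end{lem}

\begin{proof}
The number $\lambda(H)^2$ is at most the largest row sum of $A_H^2$. The sum of row $i\in V(H)$ is the total degree of the neighbours of $i$. Each of the $r-\deg(i)$ vertices that is neither $i$ nor a neighbour of $i$ has degree at least one. So this sum is at most $2e(H)-\deg(i)-(r-\deg(i))=r+2s$. The second inequality is the definition of $L$.
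\end{proof}

The next lemma says that an atypical eigenvalue comes from a heavy subgraph.

\begin{lem}\label{lem:localize}
There is an event $\cG$ with $\P(\cG^c)\le2\exp(-\frac14d^2(\log d)^2)$ such that, on $\cG\cap\UT$, the graph $\G_n$ contains a connected heavy graph $H$ with $\lambda(H)\ge(1-o(1))\lambda(\G_n)$.
\end{lem}

The last one says that $I(H)$ is indeed the price of a heavy subgraph.

\begin{lem}\label{lem:count}
For every fixed $a>0$,
\[
\P\big(\G_n\text{ contains a connected heavy graph $H$ with }I(H)\ge ad^2L\big)\le\exp\big(-(a-o(1))d^2L\big).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main} (upper bound)]
Fix $0<a<(1+\delta)^2$. On $\cG\cap\UT$, Lemmas \ref{lem:localize} and \ref{lem:hong} provide a connected heavy $H\subset\G_n$ with $I(H)\ge L\lambda(H)^2\ge ad^2L$. By Lemma \ref{lem:count},
\[
\P(\UT)\le2\exp\big(-\tfrac14d^2(\log d)^2\big)+\exp\big(-(a-o(1))d^2L\big).
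\]
The first term is negligible because $L\le\log d$. Now let $a\uparrow(1+\delta)^2$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:localize} and \ref{lem:count}}
Here are the two results that we quote.

\begin{thm}[Talagrand {\cite[Theorem 4.1.1 and Lemma 4.1.2]{T}}]\label{thm:tal}
Let $X$ be a random subset of a finite set $\mathcal E$, with the elements included independently. Let $\cT$ be a family of subsets of $\mathcal E$ with $\P(X\in\cT)\ge1/2$, and let $t>0$. With probability at least $1-2e^{-t^2/4}$, for every $w\in[0,\infty)^{\mathcal E}$ there is $Y\in\cT$ such that
\[
\sum_{f\in X\triangle Y}w_f\le t\|w\|.
\]
\end{thm}

This is the convex distance inequality. The conclusion holds for all $w$ simultaneously, so $w$ may depend on $X$.

\begin{thm}[Seginer {\cite[Theorem 1.1]{S}}]\label{thm:seg}
There is an absolute constant $K$ such that every matrix $B$ with i.i.d.\ centered entries, with rows $B_{i\cdot}$ and columns $B_{\cdot j}$, satisfies
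\[
\E\|B\|\le K\big(\E\max_i\|B_{i\cdot}\|+\E\max_j\|B_{\cdot j}\|\big).
\]
\end{thm}

\begin{proof}[Proof of Lemma \ref{lem:localize}]
\textbf{Step 1 (typical graphs).} We first check the known fact that
\begin{equation}\label{eq:theta}
\theta:=2\,\E\|A-\E A\|=o(d).
\end{equation}
Let $(\xi_{ij})_{i,j\in[n]}$ be i.i.d.\ Bernoulli$(p)$ variables, realize $\G_n$ as $\{ij:i<j,\ \xi_{ij}=1\}$, and put $B:=(\xi_{ij}-p)_{i,j}$. Then $A-\E A=\E[B+B^{\sf T}\mid\G_n]$, so $\theta\le4\E\|B\|$ by Jensen's inequality. We have $\|B_{i\cdot}\|^2\le D_i+d$, where $D_i:=\sum_j\xi_{ij}$, and $\E\,d^{D_i}=(1-p+pd)^n\le e^{d^2}$. Jensen's inequality and \eqref{eq:facts} give
\[
\E\max_iD_i\le\frac{\log\sum_i\E\,d^{D_i}}{\log d}\le\frac{\log n+d^2}{\log d}=o(d^2).
\]
The same holds for the columns, so Theorem \ref{thm:seg} yields \eqref{eq:theta}.

Let $\cT$ be the family of graphs $Y\subset K_n$ with $\|A_Y-\E A\|\le\theta$. By Markov's inequality, $\P(\G_n\in\cT)\ge1/2$. For $Y\in\cT$ and any nonnegative unit vector $x$,
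\begin{equation}\label{eq:typical}
\langle x,A_Yx\rangle\le p\Big(\sum_ix_i\Big)^2+\theta.
\end{equation}
We let $\cG$ be the event provided by Theorem \ref{thm:tal} for $X=\G_n$, this family $\cT$, and $t=d\log d$. It has the stated probability.

\smallskip
\textbf{Step 2 (light edges).} Suppose that $\cG\cap\UT$ occurs. Write $\lambda:=\lambda(\G_n)$, and let $x$ be a nonnegative unit eigenvector of $A$ for $\lambda$. The graph
\[
F:=\{ij\in\G_n:x_ix_j\ge\tau\}
\]
is heavy. Put $w_{ij}:=x_ix_j$ for $ij\in\G_n\setminus F$, and $w_{ij}:=0$ for all other pairs. With sums over unordered pairs,
\[
\lambda=\langle x,A_Fx\rangle+2\sum w_{ij}
\qquad\text{and}\qquad
\|w\|^2\le\tau\sum w_{ij}\le\tau\lambda.
\]
Since $d\le\lambda$, it follows that $t\|w\|\le\sqrt{d\lambda/\log d}=o(\lambda)$. By the definition of $\cG$ there is $Y\in\cT$ such that the edges of $\G_n$ outside $Y$ have total weight at most $t\|w\|$. Thus $2\sum w_{ij}\le\langle x,A_Yx\rangle+2t\|w\|$, and \eqref{eq:theta}--\eqref{eq:typical} give
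\begin{equation}\label{eq:light}
\lambda\le\langle x,A_Fx\rangle+p\Big(\sum_ix_i\Big)^2+o(\lambda).
\end{equation}

\smallskip
\textbf{Step 3 (sharing the mass of $x$).} Let $S:=V(F)$ and $b:=\sum_{i\in S}x_i^2$, so that $\langle x,A_Fx\rangle\le b\lambda(F)$. Every $i\in S$ has $x_i\ge\tau$. Hence, by \eqref{eq:range},
\begin{equation}\label{eq:S}
|S|\le\tau^{-2}=d^2(\log d)^6=o(n).
\end{equation}
The Cauchy--Schwarz inequality, on $S$ and on its complement, now gives
\[
p\Big(\sum_ix_i\Big)^2\le p\Big(\sqrt{|S|}+\sqrt{(1-b)n}\Big)^2=(1-b)d+o(d).
\]
Therefore \eqref{eq:light} becomes
\[
(1-o(1))\lambda\le b\lambda(F)+(1-b)d\le\max\{\lambda(F),d\}.
\]
Since $d\le\lambda/(1+\delta)$, the maximum must be $\lambda(F)$. Take for $H$ a component of $F$ with $\lambda(H)=\lambda(F)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
We shall use twice that $d^{2k}/k!\le e^{d^2}$ for every integer $k\ge0$. We claim that for every $V\subset[n]$ and $k\ge1$,
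\begin{equation}\label{eq:entropy}
\#\{H\text{ heavy}:V(H)=V,\ e(H)=k\}\le e^{d^2}(\log d)^{9k}.
\end{equation}
Let $H$ be such a graph, so that $|V|\le2k$, and let $x$ be as in Definition \ref{dfn:heavy}. For $i\in V$ we have $x_i\in[\tau,1]$. Round $x_i$ down to an integer power of two, $y_i$. Each $y_i$ has at most $2\log d$ possible values, so there are at most $(2\log d)^{2k}$ possible vectors $y=(y_i)_{i\in V}$. Every edge of $H$ satisfies $y_iy_j\ge\tau/4$. As $\sum_{i<j}y_i^2y_j^2\le1/2$, at most $8\tau^{-2}$ pairs have this property. Given $y$, the number of choices for $H$ is therefore at most
\[
\frac{(8\tau^{-2})^k}{k!}=\big(8(\log d)^6\big)^k\,\frac{d^{2k}}{k!}\le e^{d^2}\big(8(\log d)^6\big)^k.
\]
This proves \eqref{eq:entropy}, since $\log d\ge32$ for large $n$.

Now fix $r\ge1$ and $s\ge0$, and put $I:=r\log d+s\log(1/p)$. We have
\begin{equation}\label{eq:vertices}
\binom n{r+1}p^{r+s}\le n\,\frac{d^r}{r!}\,p^s\le ne^{d^2}d^{-r}p^s=ne^{d^2}e^{-I}.
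\end{equation}
By \eqref{eq:entropy}, the expected number of connected heavy subgraphs of $\G_n$ with parameters $(r,s)$ is thus at most $ne^{2d^2}(\log d)^{9(r+s)}e^{-I}$. Let $\eta:=10(\log\log d)/L$, which tends to zero by \eqref{eq:facts}. Since $I\ge(r+s)L$, we have $e^{-\eta I}\le(\log d)^{-10(r+s)}$. Summing over the pairs $(r,s)$ with $I\ge ad^2L$, we bound the probability in the lemma by
\[
ne^{2d^2}e^{-(1-\eta)ad^2L}\sum_{r\ge1,\,s\ge0}(\log d)^{-(r+s)}.
\]
The sum is at most one, and $\log n+2d^2=o(d^2L)$ by \eqref{eq:facts}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rmk}[The range up to $\sqrt n$]\label{rmk:sqrt}
Formula \eqref{eq:main} also holds for $n^{1/3}\le d\ll\sqrt n$. Only the bound $|S|=o(n)$ in \eqref{eq:S} needs a new justification.

For a nonempty graph with $c$ components, put $r:=v-c$ and $s:=e-r$, and define the cost as before. A heavy graph has $c\le1/\tau$, because every component contains an edge with $x_i^2+x_j^2\ge2\tau$. The count \eqref{eq:entropy} did not use connectivity, and \eqref{eq:vertices} holds with $\binom n{r+c}$ on the left and $n^c$ in place of the factor $n$. In the present range $\sum_{c\le1/\tau}n^c=e^{o(d^2)}$. So Lemma \ref{lem:count} holds for all heavy graphs, connected or not.

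Apply it with $a=2(1+\delta)^2$, and remove the resulting event from $\cG$. Its probability is negligible in the upper bound. On what remains, a nonempty $F$ has $I(F)<ad^2L$, and hence $|S|\le2r(F)\le2ad^2=o(n)$.
\end{rmk}

\section{Proof of Corollary \ref{cor:structure}}\label{sec:cor}

Put $M:=(1+\delta)d$. Fix $\varepsilon>0$. By Theorem \ref{thm:main} and Lemma \ref{lem:count}, conditionally on $\UT$, the probability that $\G_n$ has a connected heavy subgraph of cost at least $(1+\varepsilon)M^2L$ tends to zero. The same is then true for some sequence $\varepsilon=\varepsilon_n\to0$. Also $\P(\cG^c\mid\UT)\to0$. By Lemmas \ref{lem:hong} and \ref{lem:localize}, with conditional probability tending to one, $\G_n$ contains a connected graph $H$ with
\begin{equation}\label{eq:squeeze}
(1-o(1))M^2\le\lambda(H)^2\le r+2s\le I(H)/L\le(1+o(1))M^2.
\end{equation}
The rest of the proof is deterministic. From \eqref{eq:squeeze},
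\begin{equation}\label{eq:slack}
r\Big(\frac{\log d}{L}-1\Big)+s\Big(\frac{\log(1/p)}{L}-2\Big)=o(M^2),
\end{equation}
and both terms on the left are nonnegative.

\begin{proof}[Proof of (a)]
For $\alpha<1/3$ the coefficient of $s$ in \eqref{eq:slack} is bounded away from zero, so $s=o(M^2)$. Let $T$ be a spanning tree of $H$, and let $\Delta$ be its maximum degree. The tree has $r\le(1+o(1))M^2$ edges, and
\[
\lambda(T)\ge\lambda(H)-\lambda(H\setminus T)\ge\lambda(H)-\sqrt{2s}=(1-o(1))M.
\]
The spectrum of $T$ is symmetric. Counting closed walks of length four, and using $\sum_{i\in V(T)}(\deg_T(i)-1)=r-1$, we get
\[
\lambda(T)^4\le\tfrac12\operatorname{Tr}A_T^4=r+\sum_{i\in V(T)}\deg_T(i)\,(\deg_T(i)-1)\le(\Delta+1)r.
\]
Hence $\Delta\ge(1-o(1))M^2$.
\end{proof}

\begin{proof}[Proof of (b)]
For $\alpha>1/3$ the coefficient of $r$ in \eqref{eq:slack} is bounded away from zero, so $r=o(M^2)$. With $\mu:=\lambda(H)$, \eqref{eq:squeeze} gives $\mu=(1+o(1))M$ and $2e(H)=(1+o(1))\mu^2$. Let $z$ be the positive Perron vector of $H$ on $V(H)$, scaled so that $\|z\|^2=\mu$. Draw vertices $i,j,k$ independently from the law $\pi(v):=z_v^2/\mu$. Then
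\[
\E_\pi\Big(\frac{(A_H)_{ij}}{z_iz_j}-1\Big)^2=\frac1{\mu^2}\sum_{u,v\in V(H)}\big((A_H)_{uv}-z_uz_v\big)^2=\frac{2e(H)-\mu^2}{\mu^2}=o(1).
\]
So $ij$ is an edge of $H$ with probability tending to one, and $z_iz_j\to1$ in probability. Consequently $z_i^2=(z_iz_j)(z_iz_k)/(z_jz_k)\to1$ in probability. For a suitable sequence $\gamma_n\to0$, the set $U:=\{v\in V(H):|z_v^2-1|\le\gamma_n\}$ therefore has $\pi(U)\to1$. Each of its vertices has mass $(1+o(1))/\mu$. Thus $|U|=(1+o(1))M$, and only $o(M^2)$ pairs in $U$ are not edges of $H$.
\end{proof}

\end{document}
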